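\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\D{\mathcal D}\def\F{\mathcal F}
\def\KL{\mathrm{KL}}\def\Cov{\mathrm{Cov}}\def\Var{\mathrm{Var}}

\title{\bf Optimal inference for pairwise comparison models\\ is local on every sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Existing inference theory for pairwise comparisons needs the number of comparisons per subject to diverge. This paper treats the regime where that number stays bounded. For log-concave comparison models with independent bounded scores of arbitrary distribution, we prove that on every graph of average degree $\bar d$, the posterior of a typical score is determined up to $O(\sqrt{\bar d/r})$ by the outcomes within distance $r$. Local algorithms therefore approach the Bayes risk on all sparse graphs, and the information--computation gap of related network models does not occur. On sparse Erd\H{o}s--R\'enyi graphs with finitely many outcomes, belief propagation converges to the optimum exponentially fast, at every degree and for every score distribution. For fixed unknown scores on these graphs, a linear-time empirical Bayes procedure is asymptotically optimal at each score vector, attains the exact minimax risk, and gives intervals with valid average coverage. The key tool is a transport inequality for the posterior, which combines its positive association with concentration of the prior.
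\end{abstract}

\section{Introduction}

Sports ratings, choice experiments and leaderboards for language models are all built from comparisons of two subjects at a time. The standard models give each subject a latent score and let the outcome depend on the difference of two scores. They include the models of Thurstone (1927) and of Bradley and Terry (1952), abbreviated BT, and their extensions to ties, ordinal scales and real-valued outcomes. Han, Xu and Chen (2023) placed these in one log-concave framework.

Much is known when the number $n$ of subjects grows and each subject is compared often. For the BT model, asymptotic normality of the maximum likelihood estimator (MLE) was proved on complete graphs by Simons and Yao (1999) and on sparse random graphs by Gao, Shen and Zhang (2023). Han, Tang and Xu (2024), the starting point of this paper, proved it for general models on heterogeneous random graphs with degrees of larger order than $(\log n)^8$. Most recently, Han, Luo and Xu (2026) and Yang and Ma (2026) obtained entrywise guarantees for the BT model on deterministic graphs whose spectral gap grows at least logarithmically.

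These results do not apply when a typical subject is compared only a few times. No score can then be estimated consistently, and undefeated subjects prevent the MLE from existing. Practitioners turn to shrinkage and empirical Bayes (Gu and Koenker, 2022) or to message passing (Herbrich, Minka and Graepel, 2006; Cantwell and Moore, 2022). To our knowledge, it has not been known what accuracy is possible in this regime, or whether a fast method reaches it.

There are reasons to doubt that one does. Already for scores taking two values, the posterior is a ferromagnetic Ising model with fields of both signs, a class for which no polynomial-time sampler is known (Goldberg and Jerrum, 2007). For noisy differences in a cyclic group, El Alaoui and Montanari (2019) proved that local algorithms can be far from optimal on random regular graphs. Their positive result needs an amenable graph and a fraction of revealed labels. On random graphs, optimality of belief propagation is delicate even for two symmetric communities (Mossel, Neeman and Sly, 2016; Yu and Polyanskiy, 2022).

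We show that pairwise comparison models are free of these obstacles. The contributions are as follows.
\begin{itemize}
\item On every comparison graph and for every product prior with bounded support, posterior marginals can be computed locally, with an explicit average error that does not depend on $n$. We need no connectivity, amenability or side information, and the schedule may depend on earlier outcomes. Table~\ref{tab} compares this with earlier work.
\item On sparse random graphs, revealing all true scores at distance $t$ from a subject changes its posterior by an amount exponentially small in $t$. This holds at every average degree.
\item For fixed unknown scores on sparse random graphs, we find the exact limiting risk at each score vector and attain it in linear time. We also obtain intervals with valid average coverage.
\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
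\hline\hline
Results & Models & Graphs & Requirement\\ \hline
Han, Tang and Xu (2024) & general & random & degree $\gg(\log n)^8$\\
Han, Luo and Xu (2026) & BT & deterministic & spectral gap $\gg(\log n)^2$\\
Yang and Ma (2026) & BT & deterministic & spectral gap $\gtrsim\log n$\\
El Alaoui and Montanari (2019) & finite labels & amenable & revealed labels\\
This work & general & arbitrary & radius $\gg$ average degree\\ \hline
\end{tabular}
\caption{The first three rows concern entrywise errors at fixed scores. The last two concern the Bayes risk averaged over subjects.}\label{tab}
\end{table}

Section~\ref{s2} describes the model, Section~\ref{s3} states the results, and Section~\ref{s4} checks the assumptions in common models. Section~\ref{s5} proves the main theorem from two lemmas, and Section~\ref{s6} discusses what remains open. The other proofs are in the appendices.

\section{General pairwise comparison models}\label{s2}

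Subject $v\in[n]$ has a score $u_v\in[-M,M]$. There are $m$ comparisons, and $\bar d=2m/n$ is the average degree. Comparison $e$ involves distinct subjects $i_e,j_e$, and repeated pairs are allowed. Given the scores and the past, its outcome $X_e\in\mathbb A\subseteq\R$ has mass or density function $f(x;u_{i_e}-u_{j_e})$. Throughout, we assume the following parts of the definition of Han, Xu and Chen (2023):
\[
f>0,\qquad f(x;y)=f(-x;-y),\qquad y\mapsto\log f(x;y)\ \text{is strictly concave}.
\]

\begin{definition}[Schedules]
A schedule chooses each pair $(i_e,j_e)$ from the earlier outcomes and an independent random seed. It is \emph{fixed} if the pairs are deterministic.
\end{definition}

Swiss and knockout tournaments are schedules in this sense. A random graph drawn independently of the scores becomes a fixed schedule once we condition on it.

Let $\D$ denote the pairs and their outcomes. If the scores are independent with laws $\pi_v$, then under any schedule the posterior is
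\begin{equation}\label{post}
\mu(du)=Z^{-1}e^{H(u)}\prod_v\pi_v(du_v),\qquad H(u)=\sum_e\log f(X_e;u_{i_e}-u_{j_e}).
\end{equation}
We write $\mu_v$ for its $v$th marginal and $\mu_v(g)=\int g\,d\mu_v$.

\begin{definition}[Local posterior]
The ball $B_r(v)$ consists of the subjects within graph distance $r$ of $v$, the comparisons among them, and their outcomes. It has $|B_r(v)|$ subjects. The \emph{local posterior} $\mu_v^r$ is the $v$th marginal of \eqref{post} when only the comparisons in $B_r(v)$ are kept.
\end{definition}

We compare laws on $[-M,M]$ by the Wasserstein distance
\begin{equation}\label{W}
W(\rho,\rho')=\int_{-M}^M|\rho(u>z)-\rho'(u>z)|\,dz=\sup_{g\ 1\text{-Lipschitz}}|\rho(g)-\rho'(g)|.
\end{equation}

\section{Main results}\label{s3}

Let $L(x)$ be the Lipschitz constant of $\log f(x;\cdot)$ on $[-2M,2M]$. The main theorem needs only a first moment.

\begin{assumption}\label{a1}
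There is $L<\infty$ such that $\int_{\mathbb A}L(x)f(x;y)\,dx\le L$ for all $|y|\le2M$.
\end{assumption}

\begin{theorem}[Locality of the posterior]\label{t1}
Let the scores be independent with arbitrary laws $\pi_v$ on $[-M,M]$, and let Assumption~\ref{a1} hold. For an integer $r\ge1$, put
\[
\beta_r=(3LM\bar d/r)^{1/2}.
\]
\begin{enumerate}
\item[(i)] Under any schedule, there are distributions $\tilde\mu_v$, depending on the data only through $B_r(v)$, such that for every nondecreasing $g:[-M,M]\to[0,1]$,
\[
\frac1n\sum_v\E|\tilde\mu_v(g)-\mu_v(g)|\le\beta_r.
\]
\item[(ii)] Under a fixed schedule, the local posteriors $\mu_v^r$ satisfy the same bound with $2\beta_r$ in place of $\beta_r$. In particular,
\[
\frac1n\sum_v\E\,W(\mu_v^r,\mu_v)\le4M\beta_r.
\]
\end{enumerate}
\end{theorem}

The graph enters only through its average degree. The priors may be discrete or multimodal, so the posterior need not be log-concave.

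By a \emph{Lipschitz loss} we mean a continuous function $\mathcal L(a,u)$ that is $1$-Lipschitz in $u$, with $a$ in a compact set of actions. The risk of a rule $(a_v)$ is $n^{-1}\sum_v\E\mathcal L(a_v,u_v)$.

\begin{corollary}\label{c1}
In the setting of Theorem~\ref{t1}(ii), for any Lipschitz loss, the Bayes actions under $\mu_v^r$ have risk within $8M\beta_r$ of the best rule that uses all the data.

If all $\pi_v$ share a continuous distribution function $F_\pi$, then the $\mu_v^r$-median of $F_\pi(u_v)$ estimates the normalized rank $n^{-1}\#\{j:u_j\le u_v\}$ with average absolute error within $4\beta_r+4n^{-1/2}$ of the optimum.
\end{corollary}

\begin{remark}
On graphs of bounded maximum degree, the balls have bounded size. After discretizing the priors, which \eqref{plug} justifies, the Bayes risk is thus attained to any fixed accuracy in time $O(n)$. When $B_r(v)$ is a tree, $r$ rounds of belief propagation compute $\mu_v^r$.
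\end{remark}

On random graphs more is true. The balls of the Erd\H{o}s--R\'enyi graph $\mathsf G(n,d/n)$ converge in total variation to those of a Galton--Watson tree with Poisson$(d)$ offspring. Give this tree i.i.d.\ scores with law $\pi$ and one comparison on each edge. Let $\mu^t$ be the posterior of the root score $u_o$ given the outcomes to depth $t$. Let $\mu^{t,+}$ be its posterior when the true scores at depth $t$ are also revealed.

\begin{assumption}\label{a2}
$L(x)\le L$ for all $x\in\mathbb A$.
\end{assumption}

This holds for some $L$ whenever $\mathbb A$ is finite.

\begin{theorem}[Boundary irrelevance]\label{t2}
Under Assumption~\ref{a2}, for every $d>0$ and every law $\pi$ on $[-M,M]$, there are $C,c>0$ such that
\[
\E\,W(\mu^t,\mu^{t,+})\le Ce^{-ct},\qquad t\ge0.
\]
Consequently, on $\mathsf G(n,d/n)$ with i.i.d.\ scores, $\limsup_{n}\E\,W(\mu_1^t,\mu_1)\le Ce^{-ct}$.
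\end{theorem}

We now remove the prior. Fix any $u^*\in[-M,M]^n$ and let $\pi$ be the empirical law of its entries. Suppose that subjects are placed in the schedule by a random draw, so that $u$ is a uniformly random rearrangement of $u^*$. The \emph{oracle posterior} $\mu_v^*$ is the conditional law of $u_v$ given $\D$ in this experiment. It uses the exact list of scores, as in the compound decision theory of Robbins (1951).

\begin{theorem}[Fixed scores]\label{t3}
Let $n\ge2$ and let Assumption~\ref{a1} hold. For every fixed schedule and every $u^*$, the local posteriors computed with prior $\pi$ satisfy, under the random draw,
\[
\frac1n\sum_v\E\,W(\mu_v^r,\mu_v^*)\le4M\beta_r+C\frac{(\bar d+\log n)^{1/2}}{n^{1/4}}+\frac{2M}n\sum_v\min\Big\{1,\frac{|B_r(v)|^2}n\Big\},
\]
where $C$ depends only on $L$ and $M$.
\end{theorem}

On $\mathsf G(n,d/n)$ no draw is needed, and $\pi$ can be learned from the data under one more assumption.

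\begin{assumption}\label{a3}
$F(y)=\int_{\mathbb A}\mathrm{sign}(x)f(x;y)\,dx$ is strictly increasing on $[-2M,2M]$.
\end{assumption}

Let $\Theta_n=\{u\in[-M,M]^n:\sum_vu_v=0\}$, and let $\mathcal P_0$ be the set of laws on $[-M,M]$ with mean zero. Call a rule \emph{equivariant} if it commutes with relabeling the subjects. Define
\[
R_d(\pi)=\lim_{t\to\infty}\E\{u_o-\mathrm{mean}(\mu^t)\}^2.
\]

\begin{theorem}[Optimal estimation and intervals]\label{t4}
Let Assumptions~\ref{a1} and~\ref{a3} hold, and let the graph be $\mathsf G(n,d/n)$ with $d>0$ fixed. For every $\delta>0$, one can compute distributions $\hat\mu_v$ from $(\D,f,M,d)$ in expected time $O(n)$ such that, for all large $n$ and every fixed $u^*\in\Theta_n$,
\begin{equation}\label{eb}
\frac1n\sum_v\E_{u^*}W(\hat\mu_v,\mu_v^*)\le\delta.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] For any Lipschitz loss, the Bayes actions under $\hat\mu_v$ have risk at $u^*$ within $2\delta$ of the best equivariant rule, even one that knows $\pi$.
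\item[(ii)] The smallest mean squared error of such a rule is $R_d(\pi)+o(1)$, uniformly in $u^*$. The means of the $\hat\mu_v$ exceed this smallest error by at most $2M\delta$. Over all estimators,
\[
\lim_{n\to\infty}\ \inf_{\hat u}\sup_{u^*\in\Theta_n}\frac1n\E_{u^*}\|\hat u-u^*\|_2^2=\max_{\pi\in\mathcal P_0}R_d(\pi).
\]
\item[(iii)] Let $I_v$ be the central $(1-\alpha)$-interval of $\hat\mu_v$, widened by $\sqrt\delta$ at each end. Then
\[
\frac1n\sum_v\P_{u^*}(u_v^*\in I_v)\ge1-\alpha-\sqrt\delta.
\]
\end{enumerate}
\end{theorem}

A diagonal argument lets $\delta$ tend to zero slowly with $n$. The central interval is the Bayes action for the loss $|I|+(2/\alpha)\,\mathrm{dist}(u,I)$, so by (i) these intervals are also asymptotically optimal for that criterion.

\section{Examples}\label{s4}

We check the assumptions in the six models treated by Han, Tang and Xu (2024).

\begin{example}[Logistic models]
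In the BT, Rao--Kupper, Davidson and four-outcome cumulative logit models, differentiation gives $|\partial_y\log f|\le1$. The probability of a positive outcome is strictly increasing in $y$. All four theorems apply, with $L=1$.
\end{example}

\begin{example}[Thurstone--Mosteller model]
Here $f(\pm1;y)=\Phi(\pm y)$. Since $\Phi'(y)/\Phi(y)\le1+|y|$, all four theorems apply, with $L=1+2M$.
\end{example}

\begin{example}[Paired cardinal model]
Here $X\sim\mathcal N(y,\sigma^2)$, so $L(x)=(|x|+2M)/\sigma^2$ and $F(y)=2\Phi(y/\sigma)-1$. Theorems~\ref{t1}, \ref{t3} and~\ref{t4} apply, with $L=(4M+\sigma)/\sigma^2$.
\end{example}

In each model, $R_d(\pi)$ is obtained from the recursion
\[
\mu^0=\pi,\qquad \mu^{t+1}(da)\propto\pi(da)\prod_{j=1}^N\int f(X_j;a-a')\,\mu_j^t(da').
\]
Here $N$ is Poisson$(d)$, the pairs $(u_j,\mu_j^t)$ are independent copies of the pair at stage $t$, the new root score $u_o$ is drawn from $\pi$, and $X_j\sim f(\cdot\,;u_o-u_j)$.

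\section{Proof of Theorem~\ref{t1}}\label{s5}

The proof has two parts. First, any law close to the posterior in relative entropy has nearly the same marginals. Second, some law with locally computable marginals is close to the posterior in relative entropy.

Both parts use that a concave function of $u_i-u_j$ is supermodular, so that $H(u\vee u')+H(u\wedge u')\ge H(u)+H(u')$. The FKG inequality (Fortuin, Kasteleyn and Ginibre, 1971; Karlin and Rinott, 1980) states that under a law with such a density $e^H/Z$ with respect to a product measure, any two bounded coordinatewise nondecreasing functions have nonnegative covariance. We also use the entropy inequality
\begin{equation}\label{DV}
\nu(h)\le\KL(\nu\|\mu)+\log\mu(e^h).
\end{equation}

For a general ferromagnet the first part is false, because two phases with different marginals can coexist. Such phases would have different values of $\sum_vg(u_v)$. In a posterior, this sum is already known to within $O(\sqrt n)$ from the prior. The next lemma makes this quantitative. Chatterjee (2015) used FKG in a related way to exclude replica symmetry breaking in the random field Ising model, and concentration of such sums under a posterior is standard (Barbier and Panchenko, 2020).

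\begin{lemma}[Transport inequality]\label{l1}
Let $P_\D$ be the law of the data under the product prior, and let $Q_\D$ be a law with $\KL(Q_\D\|P_\D)\le\kappa$. For any data-dependent law $\nu$ on $[-M,M]^n$ and any nondecreasing $g:[-M,M]\to[0,1]$,
\[
\sum_v\E_Q|\nu_v(g)-\mu_v(g)|\le\big[n\{\E_Q\KL(\nu\|\mu)+2\kappa\}\big]^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix the data and $\lambda>0$. For $A\subseteq[n]$, put $S_A=\sum_{v\in A}\{g(u_v)-\mu_v(g)\}$, and let $S=S_{[n]}$. Jensen's inequality gives $\mu(e^{\pm\lambda S_A})\ge1$ for every $A$. Hence, by FKG,
\[
\mu(e^{\pm\lambda S})\ge\mu(e^{\pm\lambda S_A})\,\mu(e^{\pm\lambda S_{A^c}})\ge\mu(e^{\pm\lambda S_A}).
\]
Applying FKG to one increasing and one decreasing function, we get
\[
\mu(e^{\lambda(S_A-S_{A^c})})\le\mu(e^{\lambda S_A})\,\mu(e^{-\lambda S_{A^c}})\le\mu(e^{\lambda S})\,\mu(e^{-\lambda S})=:e^{\Psi}.
\]
The bound does not depend on $A$. Taking $A=\{v:\nu_v(g)\ge\mu_v(g)\}$ and using \eqref{DV},
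\begin{equation}\label{tr}
\lambda\sum_v|\nu_v(g)-\mu_v(g)|\le\KL(\nu\|\mu)+\Psi.
\end{equation}
Adding a function of the data to $S$ leaves $\Psi$ unchanged. We may thus replace $S$ by $S_0=\sum_v\{g(u_v)-\pi_v(g)\}$. The posterior averages to the prior, so Cauchy--Schwarz and Hoeffding's lemma give
\[
\E_Pe^{\Psi/2}\le\big(\E_Pe^{\lambda S_0}\,\E_Pe^{-\lambda S_0}\big)^{1/2}\le e^{n\lambda^2/8}.
\]
By \eqref{DV} applied to the data, $\E_Q\Psi\le2\kappa+n\lambda^2/4$. Take expectations in \eqref{tr}, divide by $\lambda$, and optimize.
\end{proof}

The second part is deterministic and is proved in Appendix~\ref{A}.

\begin{lemma}[Local surrogate]\label{l2}
For each $r\ge1$, one can assign to every data set a law $\nu$ on $[-M,M]^n$ such that $\nu_v$ depends on the data only through $B_r(v)$, and
\[
\KL(\nu\|\mu)\le\frac{6M}r\sum_eL(X_e).
\]
\end{lemma}

To prove Theorem~\ref{t1}, take $\tilde\mu_v=\nu_v$. Conditioning on the scores and the past gives $\E L(X_e)\le L$, so $\E\,\KL(\nu\|\mu)\le6MLm/r=n\beta_r^2$. Lemma~\ref{l1} with $Q_\D=P_\D$ proves (i).

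Under a fixed schedule, $\mu_v^r(g)=\E[\mu_v(g)\mid B_r(v)]$. Since $\tilde\mu_v$ is a function of $B_r(v)$, Jensen's inequality gives
\begin{equation}\label{jen}
\E|\mu_v^r(g)-\tilde\mu_v(g)|\le\E|\mu_v(g)-\tilde\mu_v(g)|.
\end{equation}
The triangle inequality gives the bound $2\beta_r$. Taking $g(u)=1\{u>z\}$ and integrating over $z$ completes (ii).\qed

\section{Discussion}\label{s6}

When subjects are compared often, the MLE and its normal approximation are the natural basis for inference. When they are compared a bounded number of times, the results above show that the local posterior can take over this role at no asymptotic cost in risk.

Several limitations remain. Our guarantees are averages over subjects, and the coverage in Theorem~\ref{t4} need not hold for each subject separately. The scores must be bounded. On graphs with many short cycles, computing $\mu_v^r$ by summation takes time exponential in the size of the ball, so the constant in the $O(n)$ running time can be large. We do not know whether the exponential rate of Theorem~\ref{t2} extends to all graphs of bounded degree. It would also be useful to treat scores that change over time, for which many natural priors are again supermodular.

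\appendix
\section{Appendix: Proof of Lemma~\ref{l2}}\label{A}

We express the posterior as the solution of a concave maximization problem and solve that problem approximately by a local iteration. A concave variational formula for log-supermodular partition functions, based on sequential sampling rules, appears in Liu and Yin (2026). Steps 2 and 3 give a formula of this kind. They use the Gumbel representation of sequential choice (Rust, 1987) and threshold rounding (Lov\'asz, 1983; Ishikawa, 2003).

Throughout, the data are fixed and $\Lambda=\sum_eL(X_e)$.

\paragraph{Step 1: finite labels.}
Divide $[-M,M]$ into $2r$ cells of length $M/r$. Let $a_{v0}<\dots<a_{vK_v}$ be the left endpoints of the cells with positive $\pi_v$-mass, and let $\pi_{vk}$ be their masses. For labels $x_v\in\{0,\dots,K_v\}$, put
\[
H'(x)=H(a_{1x_1},\dots,a_{nx_n}),\qquad \mu'(x)=\frac{e^{H'(x)}}{Z'}\prod_v\pi_{vx_v}.
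\]
If $u$ has labels $x$, then $|H(u)-H'(x)|\le M\Lambda/r$. Hence also $|\log(Z/Z')|\le M\Lambda/r$.

Given a law $\nu'$ on labels, define $\nu$ by drawing $x\sim\nu'$ and then drawing each $u_v$ independently from $\pi_v$ conditioned on its cell. Since $d\nu/d\mu=(\nu'/\mu')e^{H'-H}Z/Z'$,
\begin{equation}\label{disc}
\KL(\nu\|\mu)\le\KL(\nu'\|\mu')+2M\Lambda/r.
\end{equation}

Encode labels by bits $b_{vk}=1\{x_v\ge k\}$, $1\le k\le K_v$, and call $s=(v,k)$ a \emph{node}. For a comparison $e=(i,j)$, put $\psi(k,l)=\log f(X_e;a_{ik}-a_{jl})$. For all $k,l\ge1$, create a \emph{link} $\ell$ from $(i,k)$ to $(j,l)$ with weight
\[
c_\ell=\tfrac12\{\psi(k,l)-\psi(k-1,l)-\psi(k,l-1)+\psi(k-1,l-1)\},
\]
and write $\nabla_\ell b=b_{ik}-b_{jl}$. Strict concavity gives $c_\ell>0$. The weights belonging to $e$ telescope to at most $2ML(X_e)$, so
\[
\bar c:=\sum_\ell c_\ell\le2M\Lambda.
\]
Expand each $\psi$ in the bits and use $2bb'=b+b'-|b-b'|$. This gives
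\begin{equation}\label{bits}
H'(x)=\mathrm{const}+\sum_s\theta_sb_s-\sum_\ell c_\ell|\nabla_\ell b|,
\end{equation}
where $\theta_{vk}$ depends only on the comparisons involving $v$.

A subject that meets no link is independent of the others under $\mu'$, and its marginal is determined by $B_1(v)$. We give it that marginal under $\nu'$ and set it aside. Every remaining node meets a link.

\paragraph{Step 2: a variational formula.}
Let $\gamma_{vk}$ be i.i.d.\ standard Gumbel variables, shifted to have mean zero. In this appendix, $\E$ averages over them. For a probability vector $p$, the maximizer of $\gamma_{vk}+\log p_k$ over $k$ has law $p$, and the maximum has mean zero.

Call a random label vector $x$ \emph{adapted} if each $x_v$ is measurable with respect to $\mathcal G_v=\sigma(\gamma_{jk}:j\le v)$. Define
\[
V(x)=\E\Big[H'(x)+\sum_v(\gamma_{vx_v}+\log\pi_{vx_v})\Big].
\]
Let $p_v$ be the conditional law of $x_v$ given $x_1,\dots,x_{v-1}$. It is independent of $(\gamma_{vk})_k$, so
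\[
\E[\gamma_{vx_v}+\log p_v(x_v)]\le\E\max_k\{\gamma_{vk}+\log p_v(k)\}=0.
\]
Thus $\sum_v\E\gamma_{vx_v}$ is at most the entropy of $x$, which gives
\begin{equation}\label{var}
\KL(\mathrm{law}(x)\|\mu')\le\log Z'-V(x).
\end{equation}
Now define $x^*_v$ recursively as the maximizer of $\gamma_{vk}+\log\mu'(x_v=k\mid x_1^*,\dots,x^*_{v-1})$. Then $x^*$ has law $\mu'$ and the inequalities above are equalities. Hence $V(x^*)=\log Z'$.

\paragraph{Step 3: a concave relaxation.}
Let $\mathcal B$ be the set of random arrays $b$ such that each $b_{v\cdot}$ is $\mathcal G_v$-measurable and $1\ge b_{v1}\ge\dots\ge b_{vK_v}\ge0$. By \eqref{bits}, $V(x)$ is the value at the bits of $x$ of the concave functional
\[
J(b)=\mathrm{const}+\E\Big[\sum_s\Theta_sb_s-\sum_\ell c_\ell|\nabla_\ell b|\Big],\qquad
\Theta_{vk}=\theta_{vk}+\gamma_{vk}-\gamma_{v,k-1}+\log\frac{\pi_{vk}}{\pi_{v,k-1}}.
\]
For $b\in\mathcal B$ and $z\in(0,1)$, the bits $1\{b_s>z\}$ encode an adapted vector $x^z$, and $J(b)=\int_0^1V(x^z)\,dz$. Put $\nu'_b=\int_0^1\mathrm{law}(x^z)\,dz$, and let $b^*$ be the bits of $x^*$. Convexity of relative entropy and \eqref{var} give
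\begin{equation}\label{round}
\KL(\nu'_b\|\mu')\le J(b^*)-J(b).
\end{equation}

\paragraph{Step 4: an iteration.}
Let $\mathcal Z$ be the set of pairs $z=(b,p)$ with $b\in\mathcal B$ and $p=(p_\ell)$ any random array with entries in $[-1,1]$. It is closed and convex in the Hilbert space with norm
\[
\|z\|^2=\E\sum_s\omega_sb_s^2+\E\sum_\ell c_\ell p_\ell^2,\qquad \omega_s=2\sum_{\ell\ni s}c_\ell.
\]
Define $S(b,p)$ by replacing $|\nabla_\ell b|$ with $p_\ell\nabla_\ell b$ in $J$. Then $J(b)=\min_pS(b,p)$.

Let $A=(-\mathrm{grad}_bS,\mathrm{grad}_pS)$, with gradients taken in this Hilbert space:
\[
A(z)_s=-\omega_s^{-1}\Big(\Theta_s-\sum_{\ell\ni s}\pm c_\ell p_\ell\Big),\qquad A(z)_\ell=-\nabla_\ell b.
\]
Here $\pm$ is the sign of $b_s$ in $\nabla_\ell b$. The linear part of $A$ consists of $\nabla$ and its adjoint, and $\sum_\ell c_\ell(\nabla_\ell b)^2\le\sum_s\omega_sb_s^2$. So $A$ is $1$-Lipschitz.

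Let $\Pi$ be the projection onto $\mathcal Z$. From $z_0=(\frac12,0)$, run the extragradient method
\[
y_t=\Pi(z_t-A(z_t)),\qquad z_{t+1}=\Pi(z_t-A(y_t)).
\]
We recall its analysis (Nemirovski, 2004). For $z\in\mathcal Z$, the two projection inequalities and the Lipschitz bound give
\begin{align*}
\langle A(y_t),y_t-z\rangle
&=\langle A(y_t),z_{t+1}-z\rangle+\langle A(z_t),y_t-z_{t+1}\rangle+\langle A(y_t)-A(z_t),y_t-z_{t+1}\rangle\\
&\le\langle z_t-z_{t+1},z_{t+1}-z\rangle+\langle z_t-y_t,y_t-z_{t+1}\rangle+\|y_t-z_t\|\,\|y_t-z_{t+1}\|\\
&\le\tfrac12\|z_t-z\|^2-\tfrac12\|z_{t+1}-z\|^2.
\end{align*}
If $y_t=(b_t,p_t)$ and $z=(b,p)$, the left side equals $S(b,p_t)-S(b_t,p)$.

Let $T=\lceil r/2\rceil$, and let $(\bar b,\bar p)$ be the average of $y_0,\dots,y_{T-1}$. Choose $z=(b^*,\mathrm{sign}\,\nabla\bar b)$. Since $\sum_s\omega_s=4\bar c$, we have $\|z_0-z\|^2\le2\bar c$. Summing over $t$ gives
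\[
J(b^*)-J(\bar b)\le S(b^*,\bar p)-S(\bar b,\mathrm{sign}\,\nabla\bar b)\le\bar c/T\le4M\Lambda/r.
\]
With \eqref{disc} and \eqref{round}, the law $\nu$ built from $\nu'_{\bar b}$ satisfies $\KL(\nu\|\mu)\le6M\Lambda/r$.

\paragraph{Step 5: locality.}
Say that a pair $(b,p)$ has \emph{range} $R$ if each $b_{v\cdot}$ is a function of $B_R(v)$ and the Gumbel variables in it, and each $p_\ell$ on a comparison $(i,j)$ is a function of $B_R(i)$, $B_R(j)$ and the Gumbel variables in them. The formula for $A$ shows that it increases the range by at most one.

The projection $\Pi$ clips each $p_\ell$ to $[-1,1]$. It replaces $b_{v\cdot}$ by $\E[b_{v\cdot}\mid\mathcal G_v]$ and then projects that vector, with weights $\omega_{v\cdot}$, onto the set of nonincreasing vectors in $[0,1]^{K_v}$. The conditional expectation only integrates out independent variables, so $\Pi$ does not increase the range.

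Hence $y_t$ has range $2t+1$, and $(\bar b,\bar p)$ has range $2T-1\le r$. The marginal $\nu_v$ is determined by the law of $\bar b_{v\cdot}$, so it depends on the data only through $B_r(v)$.\qed

\section{Proof of Theorem~\ref{t2}}\label{B}

We reveal a fraction $\varepsilon$ of the scores and lower $\varepsilon$ from one to zero. Positive association shows that boundary irrelevance survives a small decrease. Theorem~\ref{t1} shows that it survives passage to a limit.

Write $u_v=q(w_v)$, where $q$ is the quantile function of $\pi$ and the $w_v$ are i.i.d.\ uniform on $[0,1]$. Give each vertex an independent uniform mark. At level $\varepsilon$, the value $w_v$ is \emph{revealed} if the mark of $v$ is at most $\varepsilon$.

Let $\F_{t,\varepsilon}$ be generated by the tree, the marks, and the outcomes and revealed values to depth $t\le\infty$. Let $\F^+_{t,\varepsilon}$ be generated by $\F_{\infty,\varepsilon}$ and all $w_v$ at depth at least $t$. We call the corresponding root posteriors \emph{free} and \emph{wired}, and write them $\mu^t_\varepsilon$ and $\mu^{t,+}_\varepsilon$. By the Markov property, they are $\mu^t$ and $\mu^{t,+}$ at $\varepsilon=0$. Put
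\[
\Delta_t(\varepsilon)=\E\,W(\mu_\varepsilon^t,\mu_\varepsilon^{t,+}),\qquad U=\{\varepsilon\in[0,1]:\Delta_t(\varepsilon)\to0\}.
\]
Clearly $1\in U$.

We need two facts. First, for $\sigma$-fields $\mathcal A\subseteq\mathcal A'\subseteq\mathcal A''$, Jensen's inequality shows that the corresponding posteriors satisfy
\begin{equation}\label{sand}
\E\,W(\mu_{\mathcal A},\mu_{\mathcal A'})\le\E\,W(\mu_{\mathcal A},\mu_{\mathcal A''}).
\end{equation}
The same holds for $L^1$ distances between conditional expectations.

Second, apply Theorem~\ref{t1}(ii) on $\mathsf G(n,d/n)$, conditionally on the graph, the marks and the revealed values. Revealed subjects then have point masses as priors. Using \eqref{sand} and letting $n\to\infty$,
\begin{equation}\label{unif}
\E\,W(\mu^r_\varepsilon,\mu^t_\varepsilon)\le4M(3LMd/r)^{1/2}\qquad\text{for all }\varepsilon\text{ and all }t\ge r.
\end{equation}
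This bound needs only Assumption~\ref{a1}.

\paragraph{Step 1: a recursion.}
Fix $s\ge0$. Consider the posterior on the tree cut at depth $s+1$, where each vertex $j$ at that depth is given a prior $\rho_j$, called its \emph{boundary law}. If every $\rho_j$ is the free depth-$t$ posterior computed in the subtree of $j$, the root marginal is $\mu_\varepsilon^{s+1+t}$. The wired choices give $\mu_\varepsilon^{s+1+t,+}$.

The law $\rho_j$ acts on its parent through the factor $m_j(a)=\int f(X_j;a-a')\rho_j(da')$. Under Assumption~\ref{a2}, $\log m_j$ has oscillation at most $c_0=2ML$. Replacing $\rho_j$ by $\rho_j'$ changes $\log m_j$ by at most $Le^{c_0}W(\rho_j,\rho_j')$ at every point. In particular, the joint posterior to depth $s$ is continuous in total variation as a function of the boundary laws.

Let $k$ be an unrevealed vertex at depth $s$, with $N_k$ children. Let $\eta_a$ be the law of $u_o$ when $u_k$ is set to $a$, and let $h_k(a)$ be its mean. Raising $a$ multiplies the density of the vertices outside the subtree of $k$ by a nondecreasing function of the parent's score. By FKG, $\eta_a$ is stochastically increasing in $a$; this is trivial when $k=o$. Therefore $W(\eta_a,\eta_{a'})=|h_k(a)-h_k(a')|$. Define
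\[
J_k=\iint|h_k(a)-h_k(a')|\,\pi(da)\pi(da')\le2M,
\]
and put $J_k=0$ if $k$ is revealed. The quantity $J_k$ is continuous in the boundary laws and involves no vertex or edge below $k$.

Now change the boundary law of one child $j$ of $k$. If $k$ is revealed, the root marginal does not change. Otherwise, let $\xi$ and $\xi'$ be the marginals of $u_k$ before and after. Their densities with respect to $\pi$ are at most $e^{c_0(N_k+1)}$, and so
\[
|d(\xi'-\xi)/d\pi|\le Ce^{c_0N_k}W(\rho_j,\rho_j'),
\]
with $C$ depending only on $L$ and $M$. Since $\xi'-\xi$ has total mass zero, the root marginal changes by $\iint(\eta_a-\eta_{a'})\,\pi(da')\,(\xi'-\xi)(da)$. In the distance $W$, this change is at most $Ce^{c_0N_k}W(\rho_j,\rho_j')J_k$.

Switch the boundary laws from free to wired one at a time. Let $J_k^*$ be the maximum of $J_k$ over all mixed assignments of free and wired laws. Given the tree to depth $s$, the variable $J_k^*$ is independent of $N_k$ and of the subtrees rooted at the children of $k$. Each child contributes $\Delta_t(\varepsilon)$ in expectation. Writing $|k|$ for the depth of $k$, we obtain
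\begin{equation}\label{rec}
\Delta_{s+1+t}(\varepsilon)\le C_1D_{s,t}(\varepsilon)\,\Delta_t(\varepsilon),\qquad D_{s,t}(\varepsilon)=\E\sum_{|k|=s}J_k^*.
\end{equation}
Here $C_1=C\,\E[Ne^{c_0N}]<\infty$ for $N\sim\mathrm{Poisson}(d)$, so $C_1$ does not depend on $s$, $t$ or $\varepsilon$.

\paragraph{Step 2: the influences are summable.}
Let $\varepsilon\in U$. Let $J_k^\infty$ be the value of $J_k$ when the boundary laws are the free posteriors of infinite depth. We claim that
\begin{equation}\label{sus}
\sum_{s\ge0}\E\sum_{|k|=s}J_k^\infty<\infty.
\end{equation}

On $\mathsf G(n,d/n)$, include the marks and revealed values in $\D$, and let $g(w)=q(w)+w$. Then
\[
\E\,\Var\Big(\sum_vg(w_v)\Bigm|\D\Big)\le\Var\sum_vg(w_v)\le n(M+1)^2.
\]
The posterior of $(w_v)$ satisfies FKG, so every covariance in the expansion of the left side is nonnegative. By exchangeability,
\[
\E\sum_k\Cov(u_1,w_k\mid\D)\le(M+1)^2.
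\]

To transfer this bound to the tree, fix the shape of the radius-$s$ ball around subject $1$ and a vertex $k$ in it. The information $\D$ lies between the free and wired information at radius $s+1+t$. By the $L^1$ form of \eqref{sand}, the conditional expectations of $u_1$, $w_k$ and $u_1w_k$ given $\D$ differ from their free versions by at most the distance between the free and wired versions.

Let $n\to\infty$ and then $t\to\infty$. That distance tends to zero, because $\Delta_t(\varepsilon)\to0$ and the posterior is continuous in the boundary laws. The free versions converge by martingale convergence. Summing over shapes with Fatou's lemma and letting $s\to\infty$,
\[
\E\sum_k\Cov(u_o,w_k\mid\F_{\infty,\varepsilon})\le(M+1)^2,
\]
and every term is nonnegative.

Suppose that $k$ is unrevealed and has no children. Then $w_k$ has posterior density at least $e^{-c_0}$. For the nondecreasing function $\chi=h_k\circ q$,
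\[
\Cov(u_o,w_k\mid\F_{\infty,\varepsilon})\ge\frac{e^{-2c_0}}2\iint\{\chi(w)-\chi(w')\}(w-w')\,dw\,dw'=\frac{e^{-2c_0}}4J_k^\infty.
\]
For the last equality, note that when $\chi=1\{w>z\}$ the double integral is $z(1-z)$, while $\iint|\chi(w)-\chi(w')|=2z(1-z)$. Both sides are linear on nondecreasing functions, so the identity extends to all of them. The event $N_k=0$ has probability $e^{-d}$ and is independent of $J_k^\infty$. This proves \eqref{sus}.

\paragraph{Step 3: lowering $\varepsilon$.}
Let $\varepsilon\in U$. By \eqref{sus}, choose $s$ with $C_1\E\sum_{|k|=s}J_k^\infty\le1/4$.

For $\varepsilon'\le\varepsilon$ and $t\ge t_0$, the $\sigma$-fields $\F_{t,\varepsilon'}$, $\F^+_{t,\varepsilon'}$ and $\F_{\infty,\varepsilon}$ all lie between $\F_{t_0,\varepsilon'}$ and $\F^+_{t_0,\varepsilon}$. The expected distance between the posteriors for these last two is at most
\[
\Delta_{t_0}(\varepsilon)+2M(\varepsilon-\varepsilon')\sum_{i\le t_0}d^i.
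\]
By \eqref{sand}, as $t\to\infty$ and $\varepsilon'\uparrow\varepsilon$, both the free and the wired boundary laws at level $\varepsilon'$ converge in probability to the infinite-depth laws at level $\varepsilon$. The revealed sets to depth $s$ agree with probability tending to one. Dominated convergence gives
\[
D_{s,t}(\varepsilon')\to\E\sum_{|k|=s}J_k^\infty.
\]
So there is $\delta>0$ such that, for all large $t$ and all $\varepsilon'\in[\max(\varepsilon-\delta,0),\varepsilon]$, the recursion \eqref{rec} gives $\Delta_{t+s+1}(\varepsilon')\le\Delta_t(\varepsilon')/2$. Each such $\varepsilon'$ lies in $U$, and $\Delta_t(\varepsilon')$ decays exponentially.

\paragraph{Step 4: passing to the limit.}
Let $\varepsilon=\inf U$, and take $\varepsilon_i\in U$ with $\varepsilon_i\to\varepsilon$. For $t\ge r$, both $\F_{t,\varepsilon}$ and $\F^+_{t,\varepsilon}$ lie between $\F_{r,\varepsilon}$ and $\F^+_{t,\varepsilon_i}$. By \eqref{sand} and \eqref{unif},
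\[
\Delta_t(\varepsilon)\le2\big\{\E\,W(\mu^r_\varepsilon,\mu^r_{\varepsilon_i})+4M(3LMd/r)^{1/2}+\Delta_t(\varepsilon_i)\big\}.
\]
Letting $t\to\infty$, then $i\to\infty$, then $r\to\infty$ shows that $\varepsilon\in U$. Step 3 now forces $\varepsilon=0$ and gives exponential decay there.

The statement for $\mathsf G(n,d/n)$ follows from \eqref{sand} and the convergence of balls.\qed

\section{Proofs of Corollary~\ref{c1} and Theorems~\ref{t3}--\ref{t4}}

\subsection{Proof of Corollary~\ref{c1}}

By \eqref{W}, the expected losses of any action under $\mu_v^r$ and $\mu_v$ differ by at most $W(\mu_v^r,\mu_v)$. The local Bayes action therefore loses at most $2W(\mu_v^r,\mu_v)$, and the first claim follows.

For ranks, apply Theorem~\ref{t1}(ii) to $g=1\{F_\pi>z\}$ and integrate over $z\in[0,1]$. The same argument gives excess risk at most $4\beta_r$ for estimating $F_\pi(u_v)$. Given $u_v$, its rank is distributed as $1+\mathrm{Bin}(n-1,F_\pi(u_v))$. So the normalized rank differs from $F_\pi(u_v)$ by at most $2n^{-1/2}$ in mean, and this error is paid twice.\qed

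\subsection{Proof of Theorem~\ref{t3}}

Let $Q$ denote the random draw, and let $P$ denote i.i.d.\ scores with law $\pi$, whose posterior is $\mu$. Divide $[-M,M]$ into $K=\lceil\sqrt n\rceil$ cells of length $\eta=2M/K$, and let $x$ be the vector of cell labels.

The law $Q(x)$ is $P(x)$ conditioned on the cell counts being equal to their means. This event has probability at least $(n+1)^{-K}$ (Cover and Thomas, 2006, Section 11.1). Two score vectors with the same labels have log-likelihoods within $2\eta\sum_eL(X_e)$ of each other. Hence
\[
\KL(Q_{x,\D}\|P_{x,\D})\le\kappa:=K\log(n+1)+2\eta Lm\le C\sqrt n\,(\bar d+\log n).
\]
By the chain rule, both $\KL(Q_\D\|P_\D)$ and $\E_Q\KL(Q_{x\mid\D}\|P_{x\mid\D})$ are at most $\kappa$.

Put $\nu^*=\sum_xQ(x\mid\D)\,\mu(\cdot\mid x)$. Then $\E_Q\KL(\nu^*\|\mu)\le\kappa$ and $W(\nu_v^*,\mu_v^*)\le\eta$. Apply Lemma~\ref{l1} to $\nu^*$, and again to the law of Lemma~\ref{l2}, and integrate over thresholds. This gives
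\[
\frac1n\sum_v\E_QW(\mu_v^*,\tilde\mu_v)\le\eta+2M(3\kappa/n)^{1/2}+2M(\beta_r^2+2\kappa/n)^{1/2}.
\]

It remains to replace $\tilde\mu_v$ by $\mu_v^r$. The distance $W(\tilde\mu_v,\mu_v^r)$ is a function of $B_r(v)$ with values in $[0,2M]$. Its average under $P$ is at most $2M\beta_r$, by \eqref{jen}. The scores in the ball are sampled with replacement under $P$ and without replacement under $Q$. The two laws of the ball therefore differ by at most $\min\{1,|B_r(v)|^2/n\}$ in total variation. Adding these bounds proves the theorem.\qed

\subsection{Proof of Theorem~\ref{t4}}

The graph is exchangeable. Therefore the risk of an equivariant rule at $u^*$ equals its risk under the random draw, and this is minimized by the Bayes actions under $\mu_v^*$. The procedure below is equivariant, so we may work under the draw throughout.

\paragraph{Identification.}
The function $F$ is continuous by Scheff\'e's lemma. For $\pi\in\mathcal P_0$, put $\Gamma(a)=\int F(a-a')\pi(da')$, which is strictly increasing. For $k,l\ge0$, define
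\[
t_{kl}(\pi)=\iint\Gamma(a)^kF(a-a')\Gamma(a')^l\,\pi(da)\pi(da').
\]
These functionals are continuous on the compact set $\mathcal P_0$. We check that they determine $\pi$.

The moments $t_{k0}=\int\Gamma^{k+1}d\pi$ determine the law $\zeta$ of $\Gamma(u)$ for $u\sim\pi$. The full array then determines $F(\Gamma^{-1}(z)-\Gamma^{-1}(z'))$ for $\zeta\otimes\zeta$-almost every $(z,z')$. Invert $F$ and integrate over $z'$. Since $\pi$ has mean zero, this recovers $\Gamma^{-1}$ almost everywhere, and hence $\pi$.

By compactness, for each $\eta>0$ there are $K$ and $\eta'>0$ such that, on $\mathcal P_0$,
\[
\max_{k,l\le K}|t_{kl}(\pi)-t_{kl}(\pi')|\le\eta'\quad\Longrightarrow\quad W(\pi,\pi')\le\eta.
\]

\paragraph{Estimating $\pi$.}
Let $S_{ij}=-S_{ji}$ be the sign of the outcome of $i$ against $j$, or zero if they are not compared. Summing over distinct indices, put
\[
T_{kl}=\frac1{nd^{k+l+1}}\sum S_{ij}\,S_{ii_1}\cdots S_{ii_k}\,S_{jj_1}\cdots S_{jj_l}.
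\]
At fixed scores, $\E T_{kl}=t_{kl}(\pi)+O(1/n)$. Two summands are independent unless they share an edge. In that case their union is connected, so it has at least as many edges as vertices minus one. The expected number of such pairs present in the graph is thus $O(n)$, and $\Var\,T_{kl}=O(1/n)$. Both bounds are uniform in $u^*$.

Let $\hat\pi$ minimize $\max_{k,l\le K}|T_{kl}-t_{kl}(\cdot)|$ over a sufficiently fine finite net of finitely supported laws in $\mathcal P_0$. Then $W(\hat\pi,\pi)\le\eta$ with probability tending to one, uniformly in $u^*$.

\paragraph{The procedure.}
If $B_r(v)$ is a tree, let $\hat\mu_v$ be the local posterior with prior $\hat\pi$. Otherwise, which has probability $o(1)$, let $\hat\mu_v=\hat\pi$. For fixed $r$ and $\eta$, counting the subgraphs and running belief propagation take expected time $O(n)$.

Let $\Lambda_v$ be the sum of $L(X_e)$ over the ball. The likelihood of the ball, divided by its value at zero, lies between $e^{-2M\Lambda_v}$ and $e^{2M\Lambda_v}$. It is $\Lambda_ve^{2M\Lambda_v}$-Lipschitz in each score. Changing the prior one subject at a time in the numerator and denominator of the posterior gives
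\begin{equation}\label{plug}
W(\mu_v^r[\pi],\mu_v^r[\pi'])\le C(M,|B_r(v)|,\Lambda_v)\,W(\pi,\pi'),
\end{equation}
where the brackets indicate the prior and $C$ is increasing in its arguments. The pair $(|B_r(v)|,\Lambda_v)$ is tight, uniformly in $n$ and $u^*$.

First choose $r$ so that the bound of Theorem~\ref{t3}, averaged over the graph, is at most $\delta/2$ for large $n$. Then choose $\eta$ so that \eqref{plug} and the bound $W\le2M$ give $\E\,W(\hat\mu_v,\mu_v^r)\le\delta/2$ for large $n$. This proves \eqref{eb}.

\paragraph{Consequences.}
Part (i) follows as in Corollary~\ref{c1}.

For (ii), the mean of any data-dependent law $\rho$ has excess squared error
\[
\E\{\mathrm{mean}(\rho)-\mathrm{mean}(\mu_v^*)\}^2\le2M\,\E\,W(\rho,\mu_v^*).
\]
This gives the bound $2M\delta$. With Theorem~\ref{t3}, it also shows that the oracle risk is within $O(r^{-1/2})+o(1)$ of the risk of $\mathrm{mean}(\mu_v^r)$. The latter is the depth-$r$ risk on the tree plus $o(1)$, because the ball and its scores converge in total variation, uniformly in $u^*$. By \eqref{unif}, the depth-$r$ risk converges to $R_d(\pi)$ uniformly in $\pi$. This proves the formula for the oracle risk and, since $\delta$ is arbitrary, the minimax upper bound.

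The depth-$r$ risk is continuous in $\pi$, by \eqref{plug} and Scheff\'e's lemma under the quantile coupling. So $R_d$ is continuous. Every law in $\mathcal P_0$ is a limit of empirical laws of vectors in $\Theta_n$, obtained by averaging its quantile function over $n$ equal intervals. The worst-case risk of any estimator is at least its risk under the random draw, and hence at least the oracle risk. This proves the minimax lower bound.

For (iii), let $I_v^0$ be the interval before widening. The function $a\mapsto\{1-\mathrm{dist}(a,I_v^0)/\sqrt\delta\}_+$ is $\delta^{-1/2}$-Lipschitz and lies between the indicators of $I_v^0$ and $I_v$. Therefore
\[
\mu_v^*(I_v)\ge1-\alpha-\delta^{-1/2}W(\hat\mu_v,\mu_v^*).
\]
Take expectations, average over $v$, and apply \eqref{eb}.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barbier, J. and Panchenko, D. (2020). Strong replica symmetry in high-dimensional optimal Bayesian inference. arXiv:2005.03115.

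Bradley, R. A. and Terry, M. E. (1952). Rank analysis of incomplete block designs I. \emph{Biometrika} 39, 324--345.

Cantwell, G. T. and Moore, C. (2022). Belief propagation for permutations, rankings, and partial orders. \emph{Phys. Rev. E} 105, L052303.

Chatterjee, S. (2015). Absence of replica symmetry breaking in the random field Ising model. \emph{Comm. Math. Phys.} 337, 93--102.

Cover, T. M. and Thomas, J. A. (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.

El Alaoui, A. and Montanari, A. (2019). On the computational tractability of statistical estimation on amenable graphs. arXiv:1904.03313.

Fortuin, C. M., Kasteleyn, P. W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 89--103.

Gao, C., Shen, Y. and Zhang, A. Y. (2023). Uncertainty quantification in the Bradley--Terry--Luce model. \emph{Inf. Inference} 12, 1073--1140.

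Goldberg, L. A. and Jerrum, M. (2007). The complexity of ferromagnetic Ising with local fields. \emph{Combin. Probab. Comput.} 16, 43--61.

Gu, J. and Koenker, R. (2022). Ranking and selection from pairwise comparisons: empirical Bayes methods for citation analysis. \emph{AEA Papers and Proceedings} 112, 624--629.

Han, R., Luo, Y. and Xu, Y. (2026). Bradley--Terry model under general comparison graphs. arXiv:2610.06237.

Han, R., Tang, W. and Xu, Y. (2024). Statistical inference for pairwise comparison models. arXiv:2401.08463.

Han, R., Xu, Y. and Chen, K. (2023). A general pairwise comparison model for extremely sparse networks. \emph{J. Amer. Statist. Assoc.} 118, 2422--2432.

Herbrich, R., Minka, T. and Graepel, T. (2006). TrueSkill: a Bayesian skill rating system. \emph{NeurIPS}.

Ishikawa, H. (2003). Exact optimization for Markov random fields with convex priors. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 25, 1333--1336.

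Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10, 467--498.

Liu, J. and Yin, Y. (2026). Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657.

Lov\'asz, L. (1983). Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 235--257. Springer.

Mossel, E., Neeman, J. and Sly, A. (2016). Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.} 26, 2211--2256.

Nemirovski, A. (2004). Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.} 15, 229--251.

Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. \emph{Proc. Second Berkeley Symp.}, 131--148.

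Rust, J. (1987). Optimal replacement of GMC bus engines. \emph{Econometrica} 55, 999--1033.

Simons, G. and Yao, Y.-C. (1999). Asymptotics when the number of parameters tends to infinity in the Bradley--Terry model for paired comparisons. \emph{Ann. Statist.} 27, 1041--1060.

Thurstone, L. L. (1927). A law of comparative judgment. \emph{Psychol. Rev.} 34, 273--286.

Yang, Y. and Ma, C. (2026). Graph-monotone entrywise guarantees for MLE and Rank Centrality on general comparison graphs. arXiv:2610.09030.

Yu, Q. and Polyanskiy, Y. (2022). Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242.

\endgroup
\end{document}
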